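# A short proof of mixing via controllability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuksin, Nersesyan and Shirikyan proved that a random dynamical system with bounded degenerate noise is mixing if it is approximately controllable to a point and its linearisation is approximately controllable. We give a short, self-contained proof. One weak-limit argument replaces the approximate right inverse, the transformation of the noise and the coupling used in earlier proofs. The proof gives an exponential rate, and it needs only a $C^1$ map and noise coordinates with absolutely continuous laws. We also derive the application to parabolic equations with Haar noise.

## 1. Introduction

### 1.1. The theorem

Let $H$ and $E$ be separable real Hilbert spaces and let $S:H\times E\to H$ be continuous. Let $\ell$ be a probability measure on $E$ with compact support $K$, and let $X\subset H$ be a compact set with $S(X\times K)\subset X$. Independent random variables $\eta_k$ with law $\ell$ define a Markov chain on $X$ and its Markov operator:
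$$
u_k=S(u_{k-1},\eta_k),\qquad Pf(u)=\int_K f(S(u,\eta))\,\ell(d\eta).
$$
We write $P^*$ for the dual operator on probability measures, and $S_m(u;\zeta_1,\dots,\zeta_m)$ for the value of $u_m$ when $u_0=u$ and $\eta_k=\zeta_k$. The dual-Lipschitz distance is
$$
\|\lambda-\mu\|_L^*=\sup_{\|f\|_L\le1}\Big|\int f\,d\lambda-\int f\,d\mu\Big|,\qquad
\|f\|_L=\sup|f|+\sup_{0<\|u-v\|\le1}\frac{|f(u)-f(v)|}{\|u-v\|}.
$$

We assume the following.

* **(A1)** $S$ is continuously Fréchet differentiable, and $D_uS(u,\eta)$ is a compact operator for all $(u,\eta)\in X\times K$.
* **(A2)** There is $\hat u\in X$ with the following property. For every $\varepsilon>0$ there is $m\ge1$ such that, for every $u\in X$, some $\zeta_1,\dots,\zeta_m\in K$ satisfy $\|S_m(u;\zeta_1,\dots,\zeta_m)-\hat u\|<\varepsilon$.
* **(A3)** For every $u\in X$, the operator $D_\eta S(u,\eta):E\to H$ has dense range for $\ell$-almost every $\eta$.
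* **(A4)** In some orthonormal basis $(e_j)$ of $E$, the coordinates $\langle\eta,e_j\rangle$ are independent under $\ell$ and have densities $\rho_j\in L^1(\mathbb R)$.

**Theorem 1.** *Under (A1)–(A4), the chain has a unique stationary measure $\mu$. There are $m\ge1$ and $\theta\in(0,1)$ such that*
$$
\|(P^*)^k\lambda-\mu\|_L^*\le 2\,\theta^{\lfloor k/m\rfloor}
$$
*for all $k\ge0$ and all probability measures $\lambda$ on $X$.*

This contains the main result of Kuksin, Nersesyan and Shirikyan [1, Theorem 1.1], which asserts uniqueness and a bound $\gamma_k\to0$ under hypotheses (H1)–(H4). Their hypotheses imply ours:

* (H1) requires, besides analyticity in $\eta$, that $S$ be $C^2$ with values in a space compactly embedded in $H$. This gives (A1).
* (H2) and (H3) are (A2) and (A3).
* (H4) requires $\eta=\sum b_j\xi_je_j$, where the $\xi_j$ are independent and have Lipschitz densities. This gives (A4). Here $b_j\neq0$, as stated in [2], from which [1] takes this hypothesis. Section 4 shows that the theorem is false without this convention.

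The application to parabolic equations, called the Main Theorem in the introduction of [1], is proved in Section 3.

### 1.2. Earlier proofs

The proof in [1] starts from a proposition of [2]. That proposition uses an approximate right inverse of $D_\eta S$ and analyticity to construct a transformation of the noise. The transformation brings nearby trajectories closer and changes $\ell$ only slightly in total variation. The paper [1] iterates it on path space, compares the distance between two trajectories with a conditional random walk, and applies a recurrence-and-stability criterion.

The strongest result we know in this setting is due to Nersesyan, Zhang and Zhou [3]. They remove analyticity and obtain an exponential rate, answering a question left open in [1]. Their proof combines an approximation argument, a local squeezing coupling, a partition of the set of pairs of states, and a Kantorovich functional.

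There are two related recent criteria. Chen, Xiang and Zhang [4] allow $D_uS$ to be a contraction plus a compact operator, under a dissipativity assumption. They also proceed through an approximate inverse, a control lemma and a coupling. For Gaussian noise, Liu and Lu [5] use dense range to compensate a compact operator by a finite-dimensional shift of the noise. They then apply a change of variables, a coupling and a weak Harris theorem.

### 1.3. What is new

The contribution is the proof. Each argument above constructs a perturbation of the noise that compensates for a perturbation of the initial state, and then estimates its effect on the law of the noise. We need neither step. We use dense range only in its dual form: a vector orthogonal to the range is zero. Applied to a weak limit of gradients, this gives an inequality of Doeblin–Fortet type [6], from which mixing follows in a few lines.

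Section 2 is the entire proof and uses only textbook analysis. It also lowers the regularity of $S$ from $C^2$ to $C^1$, and that of the densities from Lipschitz to $L^1$. To our knowledge these two improvements are new. The exponential rate and the removal of analyticity are due to [3]. Since we argue by contradiction, our constants are not explicit.

Some ideas are borrowed. Trading a derivative in the initial state for a derivative in the noise, and deducing a spectral gap from a gradient inequality and accessibility, follow Hairer and Mattingly [7, 8]. The contradiction argument in Lemma 3 follows the usual proof of Ehrling's lemma.

## 2. Proof of Theorem 1

For $f\in C^1(H)$, the formula for $Pf$ makes sense on all of $H$. Since $K$ is compact, $Pf\in C^1(H)$ and we may differentiate under the integral.

**Lemma 2.** *Let $f_n\in C^1(H)$ satisfy $\|\nabla f_n\|\le1$ and $\sup_H|f_n|\to0$. If $x_n\in H$ and $x_n\to u\in X$, then $\|\nabla(Pf_n)(x_n)\|\to0$.*

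*Proof.* Note that $DS(x_n,\cdot)\to DS(u,\cdot)$ uniformly and boundedly on each compact set $Q\subset E$, because $DS$ is continuous on the compact set $\{u,x_1,x_2,\dots\}\times Q$.

Put $g_n(\eta)=(\nabla f_n)(S(x_n,\eta))$, so that $\|g_n(\eta)\|\le1$. Suppose the lemma fails. Passing to a subsequence, we find $c>0$ and unit vectors $h_n$ such that
$$
\langle\nabla(Pf_n)(x_n),h_n\rangle\ge c,\qquad h_n\rightharpoonup h\ \text{ in }H,\qquad g_n\rightharpoonup g\ \text{ in }L^2(\ell;H).
$$
Since $D_uS(u,\eta)$ is compact, $D_uS(x_n,\eta)h_n\to D_uS(u,\eta)h$ in norm for each $\eta\in K$. By bounded convergence, this also holds strongly in $L^2(\ell;H)$. Hence
$$
c\le\int\langle g_n,D_uS(x_n,\cdot)h_n\rangle\,d\ell\ \longrightarrow\ \int\langle g,D_uS(u,\cdot)h\rangle\,d\ell .
$$
We obtain a contradiction by showing that $g=0$.

Put $\phi_n(\eta)=f_n(S(x_n,\eta))$, so that $\phi_n\to0$ uniformly on $E$. Fix $j$ and a Borel set $B\subset K$, and let $\partial_j$ be the derivative in the direction $e_j$. By the chain rule,
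$$
\int_B\partial_j\phi_n\,d\ell=\int_B\langle g_n,D_\eta S(x_n,\cdot)e_j\rangle\,d\ell\ \longrightarrow\ \int_B\langle g,D_\eta S(u,\cdot)e_j\rangle\,d\ell. \tag{1}
$$
On the other hand, let $\ell'$ be the projection of $\ell$ to $e_j^\perp$, and put $\psi_y(t)=\mathbf 1_B(y+te_j)\rho_j(t)$. If $K$ lies in the ball of radius $r$ about $0$, then (A4) gives
$$
\int_B\partial_j\phi_n\,d\ell=\int_{e_j^\perp}\left(\int_{-r}^{r}\psi_y(t)\,\frac{d}{dt}\phi_n(y+te_j)\,dt\right)\ell'(dy). \tag{2}
$$
For each $y$, the inner integral tends to zero. Indeed, this is true with a step function in place of $\psi_y$, because $\phi_n\to0$. It extends to $\psi_y\in L^1(-r,r)$ by density, because the derivatives are bounded on $[-r,r]$ uniformly in $n$. The inner integrals are also bounded by $\sup_n\sup_K|\partial_j\phi_n|<\infty$. Thus (2) tends to zero.

The limit in (1) therefore vanishes for all $B$ and $j$. So, for $\ell$-almost every $\eta$, the vector $g(\eta)$ is orthogonal to all the vectors $D_\eta S(u,\eta)e_j$. By (A3), $g=0$. ∎

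For a Lipschitz function $f:X\to\mathbb R$, let $\operatorname{Lip}f$ be its Lipschitz constant and let $\operatorname{osc}f=\max_Xf-\min_Xf$.

**Lemma 3.** *There is $C\ge1$ such that every Lipschitz function $f:X\to\mathbb R$ satisfies*
$$
\operatorname{Lip}(Pf)\le\tfrac12\operatorname{Lip}f+C\operatorname{osc}f .
$$

*Proof.* Otherwise there are functions $f_n$, normalised so that $\operatorname{Lip}f_n=1$ and $\min_X f_n=0$, and points $u_n\ne v_n$ of $X$, such that
$$
|Pf_n(u_n)-Pf_n(v_n)|>\big(\tfrac12+n\operatorname{osc}f_n\big)\|u_n-v_n\|. \tag{3}
$$
The left side is at most $\operatorname{osc}f_n$, so $\|u_n-v_n\|<1/n$. It is also at most $M\|u_n-v_n\|$, where $M$ is the maximum of $\|D_uS\|$ on the compact set $\overline{\operatorname{conv}}(X)\times K$. Hence $0\le f_n\le M/n$. Passing to a subsequence, we may assume that $u_n$ and $v_n$ converge to a point $u\in X$.

We now smooth $f_n$. First extend it to a $1$-Lipschitz function $H\to[0,M/n]$ by
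$$
x\mapsto\min\Big\{M/n,\ \min_{y\in X}\big(f_n(y)+\|x-y\|\big)\Big\}.
$$
Let $\Pi_i$ be finite-rank orthogonal projections converging strongly to the identity. Restrict the extension to $\Pi_iH$, mollify it there at scale $1/i$, and compose with $\Pi_i$. This gives smooth $1$-Lipschitz functions $H\to[0,M/n]$ that converge to $f_n$ pointwise on $X$ as $i\to\infty$. By (3) and bounded convergence, one of them, call it $\tilde f_n$, satisfies
$$
|P\tilde f_n(u_n)-P\tilde f_n(v_n)|>\tfrac12\|u_n-v_n\|.
$$
The mean value theorem gives a point $x_n$ of the segment $[u_n,v_n]$ with $\|\nabla(P\tilde f_n)(x_n)\|>\frac12$. Since $x_n\to u$, this contradicts Lemma 2. ∎

*Proof of Theorem 1.* With $C$ from Lemma 3, define a seminorm and a function on $X$ by
$$
N(f)=\max\Big\{\operatorname{osc}f,\ \frac{\operatorname{Lip}f}{4C}\Big\},\qquad
\chi(x)=\max\big\{0,\ \tfrac12-4C\|x-\hat u\|\big\}.
$$
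Take $m$ from (A2) with $\varepsilon=1/(8C)$. For each $u\in X$, the continuous function $\chi(S_m(u;\cdot))\ge0$ is positive at some point of $K^m=\operatorname{supp}\ell^{\otimes m}$. Thus $P^m\chi(u)>0$. Since $P^m\chi$ is continuous, $\kappa:=\min_XP^m\chi>0$.

Let $N(f)\le1$. Lemma 3 and induction give
$$
\operatorname{osc}(P^kf)\le1,\qquad \operatorname{Lip}(P^kf)\le3C\qquad(k\ge1).
$$
Adding a constant to $f$ and changing its sign if necessary, we may assume that $0\le f\le1$ and $f(\hat u)\ge\frac12$. Since $\operatorname{Lip}f\le4C$, we then have $\chi\le f\le1$, and so $\kappa\le P^mf\le1$. By homogeneity, every Lipschitz function $f$ therefore satisfies
$$
N(Pf)\le N(f),\qquad N(P^mf)\le\theta N(f),\qquad\text{where }\theta=\max\{\tfrac34,1-\kappa\}<1 .
$$

A stationary measure $\mu$ exists by the Krylov–Bogolyubov argument, since $X$ is compact and $P$ preserves $C(X)$. If $\|f\|_L\le1$, then $N(f)\le2$. Hence, for every probability measure $\lambda$ on $X$,
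$$
\Big|\int f\,d(P^*)^k\lambda-\int f\,d\mu\Big|
=\Big|\int P^kf\,d\lambda-\int P^kf\,d\mu\Big|
\le\operatorname{osc}(P^kf)\le2\,\theta^{\lfloor k/m\rfloor}.
$$
Taking $\lambda$ stationary gives uniqueness. ∎

## 3. The parabolic equation

We now check (A1)–(A4) for the equation studied in [1]. The method of verification, by a Lyapunov function and observability, is that of [1, 2]. We include it so that the application does not rest on any lemma from those papers.

### 3.1. Statement

Consider
$$
\partial_tu-\nu\Delta u+F(u)=h(x)+\eta(t,x),\qquad x\in\mathbb T^d,\quad d\le4. \tag{4}
$$
Here $\nu>0$, $h\in H^1(\mathbb T^d)$, and $F$ is a polynomial of odd degree $p\ge3$ with positive leading coefficient. We write $(\cdot,\cdot)$ for the scalar product of $L^2=L^2(\mathbb T^d)$.

Let $\mathcal H\subset H^2(\mathbb T^d)$ be a finite-dimensional space with $L^2$-orthonormal basis $\varphi_1,\dots,\varphi_n$. As in [1, Section 4], we assume that $1\in\mathcal H$ and that $\mathcal H$ is *saturating*: the span $\mathcal A$ of all finite products of elements of $\mathcal H$ is dense in $L^2$.

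Put $J=[0,1]$ and $E=L^2(J,\mathcal H)$. The restrictions of $\eta$ to successive unit time intervals are independent, with a common law $\ell$ on $E$ whose support is $K$. Let $S$ be the time-one map of (4). We impose the controllability hypothesis of [1].

* **(C)** There are a stationary state $\hat u$ of the unforced equation ($\eta=0$) and an open $L^2$-ball $\mathcal O$ centred at $\hat u$ with the following properties. Unforced solutions starting in $\mathcal O$ converge to $\hat u$ in $L^2$, uniformly in the initial state. Every other stationary state can be steered into $\mathcal O$ by a finite sequence of controls from $K$.

The paper [1] also assumes that there are finitely many stationary states. Given (C), we do not need this.

A path $\eta=\sum_i\eta^i\varphi_i\in E$ is *observable* if, for Lipschitz functions $a_i:J\to\mathbb R$, the sum $\sum_ia_i\eta^i$ agrees almost everywhere with a continuous function only when all the $a_i$ vanish. Multiplying by cut-off functions shows that the same then holds on $(0,1)$ for locally Lipschitz $a_i$.

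The *Haar noise* is given on $J$ by
$$
\eta^i(t)=b_i\Big(\xi^i_0+c\sum_{j\ge1}j^{-q}\sum_l\xi^i_{jl}\,\psi_{jl}(t)\Big),\qquad b_i\ne0,\quad c>0,\quad q>1. \tag{5}
$$
The Haar function $\psi_{jl}$ of generation $j$ equals $+1$ and $-1$ on the two halves of the $l$-th dyadic interval of length $2^{1-j}$, and vanishes elsewhere. The variables $\xi$ are independent, with a common Lipschitz density that is supported in $[-1,1]$ and positive at $0$.

**Theorem 4.** *In this setting, let $\eta$ be the Haar noise. Then the chain $u(k)$ has a unique stationary measure $\mu$ on $L^2$. The law of $u(k)$ converges to $\mu$ exponentially fast in the dual-Lipschitz metric over $L^2$, uniformly in the initial law.*

*The same holds for any $\ell$ that satisfies (A4), has compact support containing $0$, and is carried by bounded observable paths.*

The first assertion contains the Main Theorem of [1]. The second corresponds to [1, Theorem 4.3]. Boundedness of the paths is not listed in that statement, but its proof uses the Lipschitz continuity of functions whose time derivatives contain $\eta$. We make boundedness explicit and claim nothing without it.

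### 3.2. Regularity: (A1)

Take $H=H^{5/2}(\mathbb T^d)$. This is an algebra of continuous functions, and its elements act boundedly by multiplication on $H^s$ for $0\le s\le5/2$. We use the following standard parabolic facts; see [9] for the general theory.

**(a)** For $u_0\in H$ and $\eta\in E$, the solution lies in $C(J,H)$, and $S:H\times E\to H$ is smooth. There is $R$ such that $\|S(u_0,\eta)\|_{H^3}\le R$ for all $u_0\in L^2$ and $\eta\in K$.

**(b)** The propagator $U(t,s)$ of $\partial_tv=\nu\Delta v-F'(u)v$ is strongly continuous on $H$ and maps $L^2$ boundedly into $H^3$ for $t>s$. Moreover,
$$
D_uS=U(1,0),\qquad (D_\eta S)\zeta=\int_0^1U(1,t)\zeta(t)\,dt.
$$

We recall the argument. Let $z$ solve $\partial_tz-\nu\Delta z=h+\eta$ with $z(0)=0$. Fourier series bound $z$ in $C(J,H^3)$ by a constant times $1+\|\eta\|_E$. The function $v=u-z$ solves $\partial_tv-\nu\Delta v+F(v+z)=0$. Since $H$ is an algebra, Duhamel's formula gives local solutions in $H$ that depend smoothly on the data, with the derivatives stated in (b).

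Since $p\ge3$, the functions $\pm At^{-1/2}$ are a supersolution and a subsolution of the equation for $v$ on $(0,1]$, if $A$ is large in terms of $\|\eta\|_E$. So $u$ is bounded in $L^\infty$ away from $t=0$, independently of $u_0$. Now $\|e^{\nu t\Delta}\|_{H^s\to H^{s+3/2}}=O(t^{-3/4})$ on $(0,1]$, and $H^{3/2}\cap L^\infty$ is an algebra. Two applications of Duhamel's formula therefore bound $u$, away from $t=0$, first in $H^{3/2}$ and then in $H^3$.

This excludes blow-up and gives $R$. The bound extends to $u_0\in L^2$ because the flow is Lipschitz in $L^2$, as $F'$ is bounded below. The same two Duhamel steps give the smoothing in (b).

Let $X$ be the closed ball of radius $R$ in $H^3$. It is compact in $H$ and invariant, and (A1) follows from (a) and (b). By compactness, the topologies of $L^2$ and $H$ agree on $X$.

### 3.3. Controllability to a point: (A2)

Since $0\in K$, all stationary states lie in $X$. The functional
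$$
\Phi(u)=\int_{\mathbb T^d}\Big(\frac\nu2|\nabla u|^2+\int_0^uF(s)\,ds-hu\Big)dx
$$
is continuous on $H$, and unforced solutions satisfy $\frac d{dt}\Phi(u)=-\|\partial_tu\|_{L^2}^2$.

Let $u_0\in X$. The closure of its orbit under $S(\cdot,0)$ is compact and forward invariant, so a minimiser of $\Phi$ on this closure is a stationary state. The orbit thus comes arbitrarily close to a stationary state. By (C) and continuity, finitely many controls from $K$ steer $u_0$ into $\mathcal O$.

The same controls work in a neighbourhood of $u_0$. By compactness, the number of controls needed is bounded on $X$. Appending zero controls up to a large common time $m$, and using the uniform convergence in (C), gives (A2).

### 3.4. Dense range: (A3)

Fix $u_0\in X$ and a bounded observable path $\eta$, and let $u$ be the corresponding solution. Suppose that $\Lambda\in H^*$ annihilates the range of $D_\eta S(u_0,\eta)$. We show that $\Lambda=0$.

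For $t<1$, define $w(t)\in L^2$ by $(w(t),\varphi)=\Lambda(U(1,t)\varphi)$. By (b), $w$ solves the adjoint equation
$$
\partial_tw=-\nu\Delta w+F'(u)w,
$$
and $w(t)\perp\mathcal H$ for $t<1$. Parabolic smoothing gives $w\in C([0,1),H)\cap C^1([0,1),H^{1/2})$.

For $\zeta\in\mathcal A$ and a polynomial $Q$, put $I_{\zeta,Q}(t)=(\zeta\,Q(u(t)),w(t))$. On $(0,1)$, the functions $u$ and $w$ are continuous in $L^\infty$, while $\partial_tu-\eta$ and $\partial_tw$ are continuous in $L^2$. Since $\eta$ is bounded, every $I_{\zeta,Q}$ is locally Lipschitz, and
$$
\frac d{dt}I_{\zeta,Q}=\sum_i\eta^i\,I_{\zeta\varphi_i,Q'}+\text{a continuous function}.
$$
Observability therefore gives the implication
$$
I_{\zeta,Q}\in C^1(0,1)\quad\Longrightarrow\quad I_{\zeta\varphi,Q'}\equiv0\ \text{ for all }\varphi\in\mathcal H. \tag{6}
$$

Suppose that $\zeta\in\mathcal A$ and $(\zeta,w)\equiv0$. Differentiating gives $I_{\zeta,F'}=\nu(\Delta\zeta,w)$. The right side is $C^1$. Indeed, $H^{1/2}\subset L^{8/3}$, and $\Delta\zeta\in L^{8/5}$ by the Leibniz rule, because $H^2\subset W^{1,4}\cap L^r$ for all $r<\infty$.

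Apply (6) once with an arbitrary $\varphi\in\mathcal H$, and then $p-2$ times with the function $1$. We obtain $I_{\zeta\varphi,F^{(p)}}\equiv0$. As $F^{(p)}$ is a nonzero constant, $(\zeta\varphi,w)\equiv0$.

By induction, $w(t)\perp\mathcal A$, so $w=0$ on $(0,1)$. Hence $\Lambda(\varphi)=\lim_{t\to1}(w(t),\varphi)=0$ for every $\varphi\in H$.

### 3.5. The Haar noise

The series (5) converges uniformly in $t$ and in the coefficients $\xi$. So its paths are bounded and have one-sided limits, and $K$ is compact and contains $0$. Hypothesis (A4) holds in the basis obtained by normalising the functions $\varphi_i$ and $\psi_{jl}\varphi_i$. It remains to check observability, which was first proved in [2].

Fix a rational $t_0\in(0,1)$. For large $j$, let $t_1,\dots,t_n$ be the midpoints of $n$ intervals of generation $j$ nearest to $t_0$. Consider the matrix of jumps
$$
M_j=\big(\eta^i(t_r+)-\eta^i(t_r-)\big)_{r,i=1}^n .
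$$
Its entries are bounded uniformly in $j$. Among the Haar functions of generation $j$, only the one centred at $t_r$ jumps at $t_r$. So, conditionally on the other generations, the entries of $M_j$ are independent and have densities bounded by $O(j^q)$.

In Gaussian elimination, the $r$-th pivot is the $r$-th diagonal entry plus a function of the other entries. Each pivot thus has modulus less than $j^{-q-2}$ with probability $O(j^{-2})$. By the Borel–Cantelli lemma, almost surely, for every rational $t_0\in(0,1)$,
$$
|\det M_j|\ge j^{-n(q+2)}\quad\text{for all large }j. \tag{7}
$$

Take a path satisfying (7). Suppose that $a=(a_i)$ is Lipschitz and that $\sum_ia_i\eta^i$ agrees almost everywhere with a continuous function. Then the $r$-th row of $M_j$ is orthogonal to $a(t_r)$, so $|M_ja(t_0)|=O(2^{-j})$. If $a(t_0)\ne0$, this forces $\det M_j=O(2^{-j})$, contrary to (7). Thus $a$ vanishes at all rational points of $(0,1)$, and hence identically.

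### 3.6. Proof of Theorem 4

By Sections 3.2–3.5, Theorem 1 applies on $X$. By (a), every initial law on $L^2$ is carried by $X$ after one step. In particular, every stationary measure is carried by $X$. Since $\|\cdot\|_{L^2}\le\|\cdot\|_H$, a function with $\|f\|_L\le1$ on $L^2$ restricts to one with $\|f\|_L\le1$ on $X$. This gives uniqueness on $L^2$ and the bound $2\theta^{\lfloor(k-1)/m\rfloor}$ for $k\ge1$. ∎

## 4. Why the amplitudes must be nonzero

Hypothesis (H4) of [2] requires $b_j\ne0$, whereas its restatement in [1] says only "real numbers". The following example shows that the requirement must be kept.

Take $H=\mathbb R$, $E=\mathbb R^2$, $X=[0,3/4]$ and
$$
S(u,\eta)=\eta^1u(1-u)+\eta^2 .
$$
Let $\eta^2=0$, that is, $b_2=0$. Let $\eta^1$ have a Lipschitz density with support $[1/2,3]$, such that $\mathbb E\log\eta^1>0$. The map $S$ is polynomial, $X$ is invariant, $D_\eta S$ is onto, and the control $\eta^1=1/2$ drives $X$ uniformly to $0$. So all the other hypotheses hold, and $\delta_0$ is stationary.

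Start the chain at $u_0=1/2$. If the law of $u_k$ converged to $\delta_0$, then
$$
\mathbb E\log u_{k+1}-\mathbb E\log u_k=\mathbb E\log\eta^1+\mathbb E\log(1-u_k)
$$
would tend to a positive limit. This is impossible, because $\log u_k<0$.
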